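\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate,fullpage,hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{algorithm}[equation]{Algorithm}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\mathbb{Q}^{\textup{al}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ohat}{\widehat{\mathcal{O}}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\softO}{\widetilde{O}}
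\newcommand{\defi}[1]{\textsf{#1}}

\title{Euclidean Belyi maps over minimal fields in quasi-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G32, 11Y40, 11G15}

\begin{document}

\begin{abstract}
We compute a Euclidean Belyi map from its monodromy over a field of definition of least degree, with height of the least possible order of magnitude, in time quasi-linear in the smallest dense size of any model. We also determine exactly which of these maps are defined over their field of moduli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A cover of $\PP^1$ branched above three points is determined by a triple of permutations, but its arithmetic becomes visible only once equations are found; see \cite{SV} for a survey of methods. When the uniformizing triangle group is Euclidean, Radosevich and Voight \cite{RV} gave an algorithm that finds equations over $\Qbar$ by descending an isogeny of elliptic curves. They left two matters open. They ask for an estimate of the running time, by way of heights and numerical precision \cite[\S 1.2]{RV}, and they observe that their output need not be defined over a minimal field \cite[\S 4.2]{RV}. In this paper we give a different algorithm for which both matters are settled, and we prove matching lower bounds for every input of large degree.

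Special families of Euclidean Belyi maps had been studied before: Singerman--Syddall \cite{SS} considered the Galois action in genus one, and Zeytin \cite{Zeytin} considered Latt\`es maps. Genus zero Belyi maps that are not defined over their field of moduli go back to Couveignes \cite{Couveignes}. On the algorithmic side, Bostan--Morain--Salvy--Schost \cite{BMSS} compute a normalized isogeny between two given curves in a quasi-linear number of field operations, and Enge \cite{Enge} computes class polynomials in quasi-linear time from complex approximations. Our general strategy is the latter one.

\subsection{Main result}

Let $\sigma=(\sigma_0,\sigma_1,\sigma_\infty)\in S_d^3$ generate a transitive group and satisfy $\sigma_\infty\sigma_1\sigma_0=1$. We call $\sigma$ a \defi{Euclidean triple} of degree $d$ if the orders $(a,b,c)$ of its members are $(3,3,3)$, $(2,4,4)$, or $(2,3,6)$. Let $\varphi$ be the Belyi map with monodromy $\sigma$. Its \defi{field of moduli} $M$ is the fixed field of the automorphisms of $\Qbar\subset\C$ that preserve its isomorphism class. Every field of definition contains $M$. We put
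\[ n=[M:\Q]. \]

The source of $\varphi$ has genus $0$ or $1$. Accordingly, a \defi{model} of $\varphi$ is an expression
\begin{equation}\label{eqn:model}
\varphi=\frac{U(X)}{V(X)}\ \text{ on }\PP^1,\qquad\text{or}\qquad
\varphi=\frac{U_0(X)+YU_1(X)}{V(X)}\ \text{ on }Y^2=X^3+a_4X+a_6,
\end{equation}
with algebraic coefficients and with $\gcd(U,V)=1$, respectively $\gcd(U_0,U_1,V)=1$. The \defi{height} of the model is the absolute logarithmic projective height $h$ of the vector of all coefficients in the fraction, plus $h(1:a_4:a_6)$ in genus $1$.

We encode a model over a number field $\Q(\theta)$ as follows. We give the minimal polynomial of $\theta$ over $\Z$, with an approximation that isolates the root $\theta$. After clearing denominators, we give each coefficient as an integer polynomial in $\theta$ of degree less than $[\Q(\theta):\Q]$. The \defi{dense size} of the encoding is the number of integers in these polynomials, zeros included, times the bit length of the largest one.

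Let $K=\Q(\zeta_c)$ and $\OO=\Z[\zeta_c]$, where $\zeta_c=e^{2\pi i/c}$. The translations in the triangle group form a copy of $\OO$, which acts on $\{1,\dots,d\}$ through $\sigma$. Let $\Lambda\subseteq\OO$ be the stabilizer of $1$.

\begin{defn}\label{defn:exc}
The triple $\sigma$ is \defi{exceptional} if all of the following hold:
\begin{enumerate}[(i)]
\item $c$ is even and $\sigma_0$ has exactly four fixed points;
\item the Sylow $2$-subgroup of $\OO/\Lambda$ is cyclic of order at least $8$;
\item the ideal $\Lambda\OO$ is stable under complex conjugation.
\end{enumerate}
\end{defn}

Throughout, implied constants are absolute, and $\softO$ suppresses a fixed power of $\log d$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a Euclidean triple $\sigma$ of degree $d$ and returns a number field $F$ and a model of $\varphi$ over $F$, with the following properties.
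\begin{enumerate}[\upshape(a)]
\item The algorithm uses $\softO(nd^2)$ bit operations. Moreover $n=O(d\log\log d)$, so this is always $\softO(d^3)$.
\item If $\sigma$ is not exceptional, then $F=M$. If $\sigma$ is exceptional, then $\varphi$ cannot be defined over $M$, even with a conic as its source, and $F=MK$ is quadratic over $M$. In both cases $F$ is a field of definition of least degree.
\item The model has height $O(d\log 2n)$.
\end{enumerate}
\end{theorem}

The bounds in (a) and (c) are sharp for each input separately, in the following sense.

\begin{theorem}\label{thm:lower}
There are absolute constants $c_1>0$ and $d_0$ such that, for every Euclidean triple of degree $d\geq d_0$, every model of $\varphi$ has height at least $c_1d\log 2n$, and every encoding of a model has dense size at least $c_1nd^2\log 2n$.
\end{theorem}

Thus the running time is within a power of $\log d$ of the least dense size of any correct answer, over any field and in any coordinates. There are triples of arbitrarily large degree with $n\asymp d$ (Example \ref{exm:extremes}), so the exponent $3$ is sharp in the same sense.

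\begin{remark}
Theorem \ref{thm:lower} makes no claim about compressed descriptions, such as straight-line programs, and its proof does not give numerical values for $c_1$ and $d_0$. We have not implemented the algorithm.
\end{remark}

\subsection{Proof sketch}

As in \cite{RV}, we describe $\varphi$ by the lattice $\Lambda$ and a center of rotation. Complex multiplication lists the Galois conjugates of these data without any computation in a number field. To each conjugate we attach a coordinate, normalized so that the resulting equation depends as little as possible on choices. The only choice that cannot always be removed is one between two points of order $2$. It can be removed when $8\nmid[\OO:\Lambda]$, and in the exceptional case it produces an obstruction at a real place of $M$.

Each conjugate equation is a product over $O(d)$ zeros and poles, which we evaluate simultaneously to $\softO(d)$ bits. Interpolating over the conjugates gives polynomials with integer coefficients, and we recover these by rounding. No division polynomial is computed or factored. For the lower bound, we show that the poles of $\varphi$ have positive logarithmic energy in every coordinate, and apply the product formula.

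\subsection{Contents}

Section \ref{sec:groups} treats the Galois action and the obstruction to descent. Section \ref{sec:equations} constructs the model and proves Theorem \ref{thm:main}. Theorem \ref{thm:lower} is proved in section \ref{sec:lower}, and section \ref{sec:examples} contains examples.

\section{Group theory and Galois action}\label{sec:groups}

\subsection{Subgroups of Euclidean triangle groups}

For a lattice $\Lambda\subset K$ put
\[ x_\Lambda=\frac{\wp_\Lambda}{\Omega^2},\qquad y_\Lambda=\frac{\wp'_\Lambda}{2\Omega^3},\qquad
A_\Lambda=-\frac{g_2(\Lambda)}{4\Omega^4},\qquad B_\Lambda=-\frac{g_3(\Lambda)}{4\Omega^6}. \]
Then $P_\Lambda=(x_\Lambda,y_\Lambda)$ identifies $\C/\Lambda$ with $E_\Lambda\colon y^2=x^3+A_\Lambda x+B_\Lambda$. We fix the constant $\Omega\in\C^\times$ so that $E_\OO$ is $y^2=x^3-x$ if $c=4$, and $y^2=x^3+1$ otherwise. The four quantities above have \defi{weights} $2,3,4,6$: replacing $(\Lambda,z)$ by $(\lambda\Lambda,\lambda z)$ multiplies a quantity of weight $m$ by $\lambda^{-m}$.

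Let $\mu_c$ denote the $c$th roots of unity, so that $\OO^\times=\pm\mu_c$. The triangle group is
\[ \Delta=\{z\mapsto \epsilon z+w:\epsilon\in\mu_c,\ w\in\OO\}. \]
For $c=3,4,6$ respectively, the function
\[ \alpha=(1+y_\OO)/2,\qquad \alpha=1-x_\OO^2,\qquad \alpha=y_\OO^2 \]
identifies $\Delta\backslash\C$ with $\PP^1$, with ramification indices $a,b,c$ above $0,1,\infty$. Its poles are the points of $\OO$, and its zeros lie in $\frac16\OO$. For even $c$ its zeros are the points $w/2$ with $w\in\OO$ a unit modulo $2$.

We use the following facts from \cite[\S 2]{RV}. The triple $\sigma$ defines an action of $\Delta$ on $\{1,\dots,d\}$. If $\Gamma$ is the stabilizer of $1$, then $\varphi$ is the map $\Gamma\backslash\C\to\PP^1$ induced by $\alpha$. Every subgroup of finite index in $\Delta$ has the form
\[ \Gamma(\Lambda,r,v)=\{z\mapsto\epsilon(z-v)+v+\lambda:\epsilon\in\mu_r,\ \lambda\in\Lambda\}, \]
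where $r\mid c$, where $\Lambda\subseteq\OO$ is stable under $\mu_r$, and where $(1-\zeta_r)v\in\OO$. The genus is $1$ exactly when $r=1$, and then we take $v=0$. Thus $v\in\frac16\OO$ always, and
\[ N=[\OO:\Lambda]=rd/c \]
lies between $d/6$ and $d$. By covering space theory, every isomorphism between two of these Belyi maps is induced by an element of $\Delta$ conjugating one subgroup to the other. Conjugation by $z\mapsto\epsilon z+w$ takes $\Gamma(\Lambda,r,v)$ to $\Gamma(\epsilon\Lambda,r,\epsilon v+w)$.

Let $I=\Lambda\OO$, and let $\OO_f=\Z+f\OO$ be the ring of multipliers of $\Lambda$. If $r\geq3$ then $f=1$. If $f>1$, then the only units preserving $\Lambda$ are $\pm1$, and $A_\Lambda B_\Lambda\neq0$.

A hat denotes tensor product with $\widehat\Z$. A lattice in a quadratic field is locally principal over its ring of multipliers \cite[Chapter 8]{Lang}. This has the following consequences.
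\begin{itemize}
\item We have $[I:\Lambda]=f$.
\item Two lattices lie in the same $\Ohat^\times$-orbit if and only if they generate the same ideal and have the same index in it.
\item The stabilizer of $\Lambda$ in $\Ohat^\times$ is $\Ohat_f^\times$.
\end{itemize}
With $\chi$ the quadratic character of $K$, the orbit of $\Lambda$ therefore has size
\begin{equation}\label{eqn:Psi}
\Psi(f)=f\prod_{p\mid f}\Bigl(1-\frac{\chi(p)}p\Bigr),\qquad \frac{f}{\log\log 3f}\ll\Psi(f)\ll f\log\log 3f.
\end{equation}

\subsection{Galois action}

Let $\GG$ be the group of automorphisms of $\Ohat$ generated by $\Ohat^\times$ and complex conjugation. We call its elements \defi{linear} or \defi{antilinear} according as they lie in $\Ohat^\times$ or not. An element $g\in\GG$ takes a lattice $\Lambda$ to a lattice $g\Lambda$ and induces an isomorphism $K/\Lambda\to K/g\Lambda$. For $z\in K$ we write $gz$ for any representative of the image.

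The group $G_\Q=\Gal(\Qbar\,|\,\Q)$ acts on the torsion of $E_\OO$, say by $\gamma P_\OO(z)=P_\OO(\rho(\gamma)z)$. By the main theorem of complex multiplication \cite[Theorem II.9.1]{Silverman2}, $\rho(\gamma)$ lies in $\Ohat^\times$ when $\gamma$ fixes $K$, and every element of $\Ohat^\times$ arises in this way up to a factor in $\OO^\times$. Complex conjugation acts by $z\mapsto(\overline\Omega/\Omega)\overline z$, and $\overline\Omega/\Omega\in\OO^\times$. Hence
\begin{equation}\label{eqn:CM}
\GG=\OO^\times\rho(G_\Q).
\end{equation}

\begin{lemma}\label{lem:galois}
Let $\gamma\in G_\Q$ and $g=\rho(\gamma)$. For every lattice $\Lambda\subset K$ and every $z\in K$,
\[ \gamma A_\Lambda=A_{g\Lambda},\qquad \gamma B_\Lambda=B_{g\Lambda},\qquad \gamma P_\Lambda(z)=P_{g\Lambda}(gz). \]
Moreover, $\gamma$ takes the Belyi map of $\Gamma(\Lambda,r,v)$ to that of $\Gamma(g\Lambda,r,gv)$.
\end{lemma}

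\begin{proof}
For the first assertion we may scale by a rational number and assume $\Lambda\supseteq\OO$. V\'elu's formulas \cite{Velu} then read
\begin{equation}\label{eqn:velu}
\begin{aligned}
x_\Lambda(z)&=x_\OO(z)+\textstyle\sum_w\bigl(x_\OO(z+w)-x_\OO(w)\bigr),\\
y_\Lambda(z)&=y_\OO(z)+\textstyle\sum_w y_\OO(z+w),\\
A_\Lambda&=A_\OO-5\textstyle\sum_w\bigl(3x_\OO(w)^2+A_\OO\bigr),\\
B_\Lambda&=B_\OO-7\textstyle\sum_w\bigl(5x_\OO(w)^3+3A_\OO x_\OO(w)+2B_\OO\bigr),
\end{aligned}
\end{equation}
with $w$ running over the nonzero elements of $\Lambda/\OO$. Applying $\gamma$ gives the assertion.

For $\Lambda\subseteq\OO$, it follows that $\gamma$ takes the natural isogeny $E_\Lambda\to E_\OO$ to the natural isogeny $E_{g\Lambda}\to E_\OO$, since this can be checked on torsion points. The curve $\Gamma\backslash\C$ is the quotient of $E_\Lambda$ by the unique group of automorphisms of order $r$ fixing $P_\Lambda(v)$. The second assertion follows.
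\end{proof}

In particular, by \eqref{eqn:CM}, the group $\Gamma(g\Lambda,r,gv)$ gives a Galois conjugate of $\varphi$ for every $g\in\GG$ when $r\leq2$.

\subsection{Centers of rotation}\label{sec:centers}

Suppose that $r=2$, so that $c$ is even. The centers of the rotations in $\Gamma$ form the set $v+\frac12\Lambda$, which consists of four $\Gamma$-orbits. Let $W$ be the image of $2v+\Lambda$ in $\OO/2\OO$. The conjugacy class of $\Gamma$ amounts to the pair $(\Lambda,W)$ up to multiplication by $\OO^\times$. By conjugating with a translation, we may take $2v$ to be any lift of any element of $W$.

The set $W$ has $1$, $2$, or $4$ elements. We call $\Gamma$ \defi{ambiguous} if $r=2$ and $W$ consists of exactly two elements, both units. In this case the image of $\Lambda$ in $\OO/2\OO$ has order $2$ and $W$ is its complement. So $\Lambda$ alone determines the conjugacy class, and the Sylow $2$-subgroup of $\OO/\Lambda$ is cyclic, of order $2^k$ say, with $k\geq1$. We call $\Gamma$ \defi{special} if it is ambiguous with $k\leq2$ and $f>1$.

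\begin{lemma}\label{lem:exc}
Condition \textup{(ii)} of Definition \textup{\ref{defn:exc}} implies that $f$ is even. The triple $\sigma$ is exceptional if and only if $\Gamma$ is ambiguous, $k\geq3$, and $I=\overline I$.
\end{lemma}

\begin{proof}
If $f$ is odd, then $\Lambda\otimes\Z_2$ is an ideal of $\OO\otimes\Z_2$. An ideal of index at least $4$ in this ring is divisible by $2$, so its quotient is not cyclic. This proves the first statement.

Now assume (ii). Then $f>1$, so $r\leq2$. For even $c$, the fixed points of $\sigma_0$ correspond to the $\Gamma$-orbits of zeros of $\alpha$ that are centers of rotations in $\Gamma$. Thus (i) holds if and only if $r=2$ and $W$ consists of units; and $\#W=2$ by (ii).
\end{proof}

After conjugation, we may and do normalize $v$ as follows.
\begin{enumerate}[(N1)]
\item If $f=1$, then $P_\OO(v)\in E_\OO(\Q)$.
\item If $f>1$, $r=2$, and $W$ contains a nonunit, then $2v$ is a nonunit modulo $2$.
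\item If $\Gamma$ is special, then $2v$ generates the Sylow $2$-subgroup of $\OO/\Lambda$.
\end{enumerate}
To see that (N1) can be arranged, note that $P_\OO(v)$ is the origin, a point of order $2$, or one of the points $(0,\pm1)$ on $y^2=x^3+1$. It can be irrational only if $(c,r)=(6,2)$. In that case a unit moves it to $(-1,0)$ without changing $\Lambda$.

\subsection{The obstruction}

\begin{prop}\label{prop:obstruction}
If $\sigma$ is exceptional, then $\varphi$ cannot be defined over $M$.
\end{prop}

\begin{proof}
We find a Galois conjugate of $\varphi$ that has a real field of moduli but cannot be defined over $\R$.

The reflection $\iota(z)=\zeta_c\overline z$ interchanges the basis vectors $1,\zeta_c$ of $\OO$. Put $m=2^{k-1}-1$, so that $m^2\equiv1\pmod{2^k}$, and define
\[ \psi\colon\OO\to\Z/2^k\Z,\qquad \psi(u_1+u_2\zeta_c)=u_1+mu_2. \]
Then $\psi(\iota z)=m\psi(z)$. Since $I=\overline I$, the ideal $I$ is a rational integer times either $\OO$ or the ramified prime. So away from $2$ it is generated by a rational multiple $\lambda$ of $1+\zeta_c$ or of $1-\zeta_c$, and $\iota\lambda=\pm\lambda$. Let $\Lambda'$ be the lattice that agrees with $\ker\psi$ at $2$ and with $\lambda\OO_f$ at every odd prime. Then $\iota\Lambda'=\Lambda'$ and $[\OO:\Lambda']=N$.

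We claim that $\Lambda'\OO=I$. This is clear at odd primes. Neither $\Lambda$ nor $\Lambda'$ lies in $2\OO$, which proves the claim at $2$ when $c=6$. When $c=4$ we need also that both lie in $(1+i)$. This holds for $\Lambda$ because $W=\{1,i\}$, and for $\Lambda'$ because $m$ is odd.

Thus $\Lambda'$ is in the $\Ohat^\times$-orbit of $\Lambda$. Since $1\notin\Lambda'+2\OO$, the group $\Gamma'$ generated by $\Lambda'$ and $z\mapsto1-z$ gives a Galois conjugate $\varphi'$ of $\varphi$. Since $\Gamma'$ is ambiguous and $\iota\Lambda'=\Lambda'$, the map $\varphi'$ is isomorphic to its complex conjugate. So its field of moduli is real.

Suppose that $\varphi'$ is defined over $\R$. Then $\Gamma'\backslash\C$ has an antiholomorphic involution covering complex conjugation on $\PP^1$. As $\alpha(\iota z)=\overline{\alpha(z)}$, this involution is induced by a map
\[ J(z)=\epsilon\iota(z)+u,\qquad \epsilon\in\mu_c,\quad u\in\OO, \]
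which normalizes $\Gamma'$ and has $J^2\in\Gamma'$. From $\epsilon\Lambda'=\Lambda'$ and $f>1$ we get $\epsilon=\pm1$. Composing with $z\mapsto1-z$ if necessary, we may assume $\epsilon=1$.

Now $J$ conjugates $z\mapsto1-z$ to $z\mapsto\iota(1)+2u-z$. Hence $m+2\psi(u)=1$, that is,
\[ \psi(u)\equiv1-2^{k-2}\pmod{2^{k-1}}. \]
As $k\geq3$, it follows that $\psi(u)$ is odd. But $J^2$ is translation by $\iota u+u$, and
\[ \psi(\iota u+u)=(m+1)\psi(u)=2^{k-1}\neq0. \]
So $J^2\notin\Gamma'$, a contradiction.
\end{proof}

\section{Equations}\label{sec:equations}

\subsection{Coordinates}\label{sec:coords}

We first choose a scale $\ell\in\OO$, whose purpose is to keep the height small. If $I\neq\overline I$, let $\ell$ be a generator of $I$. If $I=\overline I$, let $\ell$ be the largest rational integer dividing $I$. In both cases $\ell^{-1}\Lambda$ is a sublattice of $\OO$ of index at most $3f$, and $|\ell|^2\leq N$.

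We call $D=(\Lambda,v,\ell)$ a \defi{datum}; the value of $r$ is understood. Put
\[ x=\ell^2x_\Lambda,\qquad y=\ell^3y_\Lambda,\qquad A=\ell^4A_\Lambda,\qquad B=\ell^6B_\Lambda, \]
so that $y^2=x^3+Ax+B$. Define the nonzero number
\[ t=\begin{cases}1,&\text{if }f=1;\\ B,&\text{if }f>1\text{ and }c=4;\\ A^4,&\text{if }f>1\text{ and }c=3,6.\end{cases} \]
Let $\sqrt t$ be $1$ in the first case, either square root in the second, and $A^2$ in the third.

If $\Gamma$ is special, put $w=2v$ and
\begin{equation}\label{eqn:s}
s(z)=\frac{y(z)+y(w)}{x(z)-x(w)}=\frac{\ell}{\Omega}\bigl(\zeta_\Lambda(z-w)-\zeta_\Lambda(z)+\zeta_\Lambda(w)\bigr),
\end{equation}
where $\zeta_\Lambda$ is the Weierstrass zeta function. This is the slope of the line through the points with parameters $z$, $w-z$, $-w$. It is therefore invariant under $z\mapsto w-z$, and
\begin{equation}\label{eqn:s2}
s(z)^2=x(z)+x(w-z)+x(w).
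\end{equation}
Its poles on $\C/\Lambda$ are $0$ and $w$, and they are simple.

Define a function $\xi=\xi_D$ by the following table. The last column gives the leading term of $\xi$ at its pole $z_0$, in terms of $z_*=\Omega(z-z_0)$.
\begin{equation}\label{eqn:table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c|c}
\text{case}&\xi(z)&z_0&\text{leading term}\\ \hline
r\leq2,\text{ not special}&t\,x(z-v)&v&t\ell^2z_*^{-2}\\
r=3&y(z-v)&v&-\ell^3z_*^{-3}\\
r=4,6&x(z-v)^{r/2}&v&\ell^rz_*^{-r}\\
\text{special},\ k=1&\sqrt t\,s(z)&0&-\sqrt t\,\ell z_*^{-1}\\
\text{special},\ k=2&A^2y(w)s(z)&0&-A^2y(w)\ell z_*^{-1}
\end{array}
\end{equation}
In the last row $y(w)\neq0$, because $w$ has order $4$ modulo $\Lambda$. The constant factors play the same role as in the classical Weber functions. The last two rows amount to marking the image of $0$, in the spirit of the descent of marked maps \cite{SVdescent}.

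If $r>1$, then $\xi$ is $\Gamma$-invariant and has degree $r$ on $\C/\Lambda$, so it identifies $\Gamma\backslash\C$ with $\PP^1$. If $r=1$, put $\eta=(\sqrt t)^3y$. Then $(\xi,\eta)$ identifies $\Gamma\backslash\C$ with the curve
\begin{equation}\label{eqn:curve}
Y^2=X^3+t^2AX+t^3B.
\end{equation}
Put $\Phi=\alpha$, except that $\Phi=(\alpha-\frac12)/\eta$ if $(c,r)=(3,1)$. When $r=1$ the function $\Phi$ is even. So in all cases there is a unique rational function $R_D$ with
\[ \Phi=R_D(\xi). \]
The \defi{model of $D$} is $\varphi=R_D(X)$, or $\varphi=\frac12+YR_D(X)$ if $(c,r)=(3,1)$. Its source is $\PP^1$ if $r>1$, and the curve \eqref{eqn:curve} if $r=1$.

\subsection{Descent}

For $g\in\GG$ put $gD=(g\Lambda,gv,\ell)$ if $g$ is linear, and $gD=(g\Lambda,gv,\overline\ell)$ if $g$ is antilinear. The action of $\rho(G_\Q)$ preserves $f$, the cases in \eqref{eqn:table}, and the conditions (N1)--(N3).

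We call $(\Lambda,v,\ell)$ and $(\Lambda',v',\ell')$ \defi{equivalent} if $\ell'=\ell$ and there is a unit $\epsilon$ with $\Lambda'=\epsilon\Lambda$ and $v'\equiv\epsilon v\pmod\OO$, with two modifications. If $f=1$, we require $\epsilon=1$. For special data, which are always assumed to satisfy (N3), we drop the congruence on $v'$. Then $G_\Q$ acts through $\rho$ on equivalence classes. Let $F$ be the fixed field of the stabilizer of the class of $D$.

\begin{lemma}\label{lem:model}
The model of $D$ depends only on the class of $D$, and $\gamma\in G_\Q$ takes it to the model of $\rho(\gamma)D$. In particular, it has coefficients in $F$.
\end{lemma}

\begin{proof}
First, the choice of $\sqrt t$ does not matter. This needs proof only in the special case with $k=1$. There $s$ is odd and $\alpha$ is even, so $R_D$ is even, and it is determined by the relation between $\alpha$ and $\xi^2=ts^2$.

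Suppose that $f>1$, and replace $(\Lambda,v,z)$ by $(\epsilon\Lambda,\epsilon v,\epsilon z)$ for a unit $\epsilon$. If $c=3$, then $r=1$ and $v=0$, so we may change the sign of $\epsilon$. Thus we may always assume $\epsilon\in\mu_c$, and then $\alpha$ is unchanged. The weights of
\[ tx,\quad ts^2,\quad A^2y(w)s,\quad t^2A,\quad t^3B \]
are $8,8,12,16,24$ if $c=4$, and $18,18,12,36,54$ otherwise. If $c=3$, then $\eta$ has weight $27$. All these weights are divisible by $c$, so the model is unchanged.

For a datum that is not special, adding an element of $\OO$ to $v$ translates $\xi$ by a period of $\alpha$, which does not change $R_D$. For a special datum, $\xi$ depends on $v$ only through $w$ modulo $\Lambda$. The only choices are $\pm w$, because $k\leq2$, and these are interchanged by $\epsilon=-1$. This proves the first claim.

For the second claim, apply $\gamma$ to the identities $\Phi(z)=R_D(\xi(z))$ with $z\in K$, and use Lemma \ref{lem:galois}. These identities determine $R_D$.
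\end{proof}

\begin{prop}\label{prop:field}
If $\sigma$ is not exceptional, then $F=M$. If $\sigma$ is exceptional, then $F=MK$ and $[F:M]=2$.
\end{prop}

\begin{proof}
We have $M\subseteq F$ by Lemma \ref{lem:model}. Let $\gamma\in G_\Q$ fix $M$. By Lemma \ref{lem:galois}, $\rho(\gamma)\Lambda$ is a unit multiple of $\Lambda$, so $\rho(\gamma)I=I$. Hence either $\rho(\gamma)$ is linear, or $I=\overline I$ and $\ell\in\Z$. In both cases $\ell$ is preserved. If $f=1$, then $\Lambda=I$, and $\rho(\gamma)v\equiv v\pmod\OO$ by (N1), so $\gamma$ fixes $F$.

Suppose that $f>1$. If $r=1$ or $\Gamma$ is special, there is nothing more to check. Otherwise choose a unit $\epsilon$ such that $g=\epsilon\rho(\gamma)$ fixes $(\Lambda,W)$. Then $\gamma$ fixes $F$ provided that $g$ fixes $2v$ modulo $2\OO$. This is so if $\#W=1$. By (N2) it is also so if $W$ contains a nonunit, because each nonunit of $\OO/2\OO$ (namely $0$, and $1+i$ if $c=4$) is fixed by all of $\GG$.

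There remains the ambiguous case with $k\geq3$, in which $f$ is even by Lemma \ref{lem:exc}. If $g$ is linear, then $g\in\Ohat_f^\times$, so $g$ acts trivially on $\OO/2\OO$. Therefore $F\subseteq MK$. If $I\neq\overline I$, then $g$ is necessarily linear, so $F=M$. If $I=\overline I$, then $\sigma$ is exceptional, and $F\neq M$ by Proposition \ref{prop:obstruction}.
\end{proof}

\begin{lemma}\label{lem:degree}
We have $n\asymp\Psi(f)$, and the Galois closure of $F$ over $\Q$ has degree $O(n)$. In particular, $n=O(d\log\log d)$ and $\log 2n\asymp\log 2f$.
\end{lemma}

\begin{proof}
If $f=1$, the conjugates of $D$ are equivalent to $(I,v,\ell)$ or $(\overline I,v,\overline\ell)$, so $F=\Q(\ell)\subseteq K$. Suppose that $f>1$. The $\Psi(f)$ lattices in the $\Ohat^\times$-orbit of $\Lambda$ all belong to conjugates of $\varphi$, so $n\geq\Psi(f)/3$. The subgroup $\OO^\times\Ohat_{2f}^\times$ is normal in $\GG$, fixes the class of $D$, and has index at most $2\Psi(2f)\leq6\Psi(f)$. This bounds the degree of the Galois closure of $F$, and hence $n$. Now use \eqref{eqn:Psi} and $f\leq N\leq d$.
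\end{proof}

We will need a few small generators of $F$. Put
\[ \theta_1=\ell,\qquad\theta_2=t^2A,\qquad\theta_3=t^3B,\qquad\theta_4=t\,x_\OO(v), \]
except that $\theta_4=0$ if $v\in\OO$ or $D$ is special.

\begin{lemma}\label{lem:generators}
We have $\gamma\theta_i(D)=\theta_i(\rho(\gamma)D)$ for $\gamma\in G_\Q$, and $F=\Q(\theta_1,\theta_2,\theta_3,\theta_4)$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:galois}. By their weights, the $\theta_i$ depend only on the class of $D$. It remains to show that they separate the classes in its orbit. Within the orbit, $\theta_1$ determines $I$, and this suffices if $f=1$. Suppose that $f>1$. Then $\theta_2,\theta_3$ determine $j(\Lambda)$, which together with $I$ determines $\Lambda$ up to a unit. Once $\Lambda$ and $\ell$ are fixed, so is $t$. In the case where $v$ still matters, $P_\OO(v)$ has order $2$, so it is determined by its abscissa $\theta_4/t$.
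\end{proof}

\subsection{Zeros, poles, and heights}

All zeros and poles of $\Phi$ lie in $\frac16\OO$. Among those that are not poles of $\xi$, choose one point $z_i$ in each fiber of $\xi$. The fibers are the $\Gamma$-orbits if $r>1$, and the sets $\pm z+\Lambda$ if $r=1$. Then
\begin{equation}\label{eqn:product}
R_D(X)=C\prod_{i\geq1}\bigl(X-\xi(z_i)\bigr)^{e_i},\qquad e_i=\frac{\ord_{z_i}\Phi}{\ord_{z_i}(\xi-\xi(z_i))},
\end{equation}
and $\sum_i|e_i|=O(d)$. The denominator of $e_i$ is the order of a stabilizer, so the $z_i$ and $e_i$ are found by exact arithmetic in $\frac16\OO/\Lambda$.

To find $C$, let $b_0z_*^{-m}$ be the leading term in \eqref{eqn:table} and let $a_0z_*^{me}$ be the leading term of $\Phi$ at $z_0$. Then $e$ is an integer with $|e|\leq6$, we have $R_D\sim CX^{-e}$ at infinity, and
\begin{equation}\label{eqn:C}
C=a_0b_0^{\,e}.
\end{equation}
If $(c,r)=(3,1)$, then $e=0$ and $C^{-1}=2(\ell\sqrt t)^3$. Otherwise $a_0$ is the leading coefficient of $\alpha$ at $z_0$, and it belongs to a fixed finite subset of $K^\times$. Put $(C_+,C_-)=(1,C^{-1})$ if $e<0$ or $(c,r)=(3,1)$, and $(C_+,C_-)=(C,1)$ otherwise. Then $R_D=U_+/U_-$ in lowest terms, where
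\begin{equation}\label{eqn:Upm}
U_\pm=C_\pm\prod_{\pm e_i>0}\bigl(X-\xi(z_i)\bigr)^{|e_i|}.
\end{equation}
For given $c$ and $r$, the polynomials $U_\pm$ are determined by $R_D$ in a Galois equivariant way. So Lemma \ref{lem:model} applies to them.

\begin{lemma}\label{lem:integral}
Let $\Lambda\subseteq\OO$ be any sublattice, of index $N$, and let $z\in\frac16\OO\smallsetminus\Lambda$. Then
\[ N^8A_\Lambda,\qquad N^{12}B_\Lambda,\qquad 6^2N^6x_\Lambda(z),\qquad 6^3N^9y_\Lambda(z) \]
are algebraic integers, and all conjugates of $A_\Lambda,B_\Lambda,x_\Lambda(z),y_\Lambda(z)$ are $O(1)$.
\end{lemma}

\begin{proof}
On a short Weierstrass equation with integral coefficients, $m^2$ times the abscissa of a nonzero $m$-torsion point is integral \cite[Exercise 3.7]{Silverman}. Apply this to $E_\OO$ with $m=N$. Then \eqref{eqn:velu}, for the lattice $N^{-1}\Lambda\supseteq\OO$, shows that $N^4A_{\Lambda/N}=N^8A_\Lambda$ and $N^6B_{\Lambda/N}=N^{12}B_\Lambda$ are integral. These are the coefficients of $E_{\Lambda/N^2}$. Applying the same fact to this curve with $m=6N$ gives the claim for $x_\Lambda(z)$, and the Weierstrass equation gives it for $y_\Lambda(z)$.

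The series defining $g_2(\Lambda)$, $g_3(\Lambda)$, and $\wp'_\Lambda(z)$ are dominated by fixed convergent sums over $\frac16\OO\smallsetminus\{0\}$. The Weierstrass equation then bounds $x_\Lambda(z)$. By Lemma \ref{lem:galois}, the conjugates are numbers of the same form.
\end{proof}

By this lemma, together with \eqref{eqn:s2}, \eqref{eqn:table}, and \eqref{eqn:C}, there is an effectively computable absolute constant $c_0\in\Z_{\geq2}$ such that $\nu=(c_0N)^{c_0}$ has the following property:
\begin{equation}\label{eqn:small}
\begin{gathered}
\text{if $\beta$ is one of the numbers $C_\pm$, $\xi(z_i)$, $\theta_i$, then $\nu\beta$ is an algebraic integer,}\\
\text{and every conjugate of $\beta$ has absolute value at most $\nu$.}
\end{gathered}
\end{equation}

\begin{prop}\label{prop:height}
The model of $D$ has height $O(d\log 2n)$.
\end{prop}

\begin{proof}
The numbers $A,B$ are the coefficients of $E_{\Lambda/\ell}$, and $[\OO:\ell^{-1}\Lambda]\leq3f$. By Lemma \ref{lem:integral}, they have height $O(\log 2f)$, and hence so does $t$. The coordinates of a torsion point on $y^2=x^3+Ax+B$ have height $O(1+h(1:A:B))$, by the comparison of the naive and canonical heights \cite{Zimmer}. Using \eqref{eqn:s2} in the special case, we get $h(\xi(z_i))=O(\log 2f)$. Also $h(C)=O(\log d)$ by \eqref{eqn:small}. The coefficient vector of $(U_+,U_-)$ therefore has height at most
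\[ h(C)+\sum_i|e_i|\bigl(h(\xi(z_i))+\log2\bigr)=O(d\log 2f). \]
Conclude by Lemma \ref{lem:degree}.
\end{proof}

\subsection{Numerical evaluation}

Arithmetic operations, square roots, exponentials, and $\pi$ can be computed in time quasi-linear in the precision \cite{Brent}. We also use fast approximate multipoint evaluation, due to Kirrinnis \cite{Kirrinnis}, in the following form \cite[Theorem 9]{KS}. A polynomial of degree $O(L)$, with coefficients of absolute value $2^{O(L)}$, can be evaluated at $O(L)$ points of the unit disc with error at most $2^{-L}$ in $L^2(\log L)^{O(1)}$ bit operations. It suffices to know the coefficients and the points to $O(L\log L)$ bits.

\begin{lemma}\label{lem:numerical}
Let $d\leq L\leq d^{O(1)}$. Given a datum $D$, all the numbers $C_\pm$, $\xi(z_i)$, and $\theta_i$ can be computed with error at most $2^{-L}$ in a total of $\softO(L^2)$ bit operations.
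\end{lemma}

\begin{proof}
It is enough to evaluate $\zeta_\Lambda,\wp_\Lambda,\wp'_\Lambda$ to $O(L)$ bits at $O(d)$ points of $\frac16\OO\smallsetminus\Lambda$ of absolute value $O(d)$, and likewise for the lattice $\OO$. Indeed, the values at half-periods give $g_2$ and $g_3$, and hence $\Omega$, $A$, and $B$. Each required number is then obtained from \eqref{eqn:table}, \eqref{eqn:C}, and the second expression in \eqref{eqn:s} by $O(1)$ ring operations and at most one square root, on numbers of size $d^{O(1)}$. In particular, we never divide by a difference of values of $\wp_\Lambda$.

By lattice reduction write $\Lambda=\omega(\Z+\Z\tau)$ with $\tau$ in the standard fundamental domain. Then $1\leq|\omega|\ll\sqrt N$ and $\sqrt3/2\leq\im\tau\leq N$. Rescale by $\omega$, and put
\[ q=e^{2\pi i\tau},\qquad u=e^{2\pi iz},\qquad G(X)=\sum_{m\geq1}\frac{X^m}{1-q^m}. \]
For $0\leq\im z\leq\frac12\im\tau$ we have the classical expansion \cite[Chapter 18]{Lang}
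\begin{equation}\label{eqn:qexp}
\zeta_{\Z+\Z\tau}(z)=\eta_1z+2\pi i\Bigl(\frac{u+1}{2(u-1)}-G(qu)+G(q/u)\Bigr),\qquad \eta_1=\frac{\pi^2}{3}\bigl(1-24qG'(q)\bigr).
\end{equation}
Differentiating gives $\wp$ and $\wp'$. Every argument is reduced to this strip by parity and (quasi-)periodicity, the quasi-periods being $\eta_1$ and $\eta_1\tau-2\pi i$.

Our rescaled arguments are at distance at least $1/(6|\omega|)$ from $\Z$, so $|u-1|\gg N^{-1/2}$, and division by $u-1$ loses only $O(\log d)$ bits. The numbers $q,qu,q/u$, each computed directly as an exponential, have absolute value at most $|q|^{1/2}<1/10$. So $G,G',G''$ may be truncated after $O(L)$ terms. The coefficients and the points are computed to $O(L\log L)$ bits in time $\softO(L^2)$, and three multipoint evaluations finish the computation.
\end{proof}

\subsection{Proof of main result}

We pass from complex approximations to exact coefficients by the Hecke representation of algebraic numbers, as in \cite{EM}.

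\begin{algorithm}\label{alg:main}
The input is a Euclidean triple $\sigma$. The output is the field $F$ and a model of $\varphi$ over $F$.
\begin{enumerate}[1.]
\item Compute $\Gamma=\Gamma(\Lambda,r,v)$, normalize $v$ as in section \ref{sec:centers}, and form the datum $D$.
\item List representatives $D_1=D,D_2,\dots,D_{n'}$ of the classes in the Galois orbit of $D$. Here $n'=[F:\Q]\leq2n$.
\item Find integers $0\leq k_2,k_3,k_4\leq n'^2$ such that $\theta=\nu(\theta_1+k_2\theta_2+k_3\theta_3+k_4\theta_4)$ takes distinct values on $D_1,\dots,D_{n'}$.
\item For each $D_j$, approximate the polynomials $U_\pm$ using \eqref{eqn:Upm}.
\item Put $d'=1+\max(\deg U_+,\deg U_-)$. Let $\beta$ run over the coefficients of $\nu^{d'}U_\pm$ and, if $r=1$, also over $\nu,\nu\theta_2,\nu\theta_3$. Approximate
\[ m(Z)=\prod_j\bigl(Z-\theta(D_j)\bigr),\qquad H_\beta(Z)=\sum_j\beta(D_j)\prod_{i\neq j}\bigl(Z-\theta(D_i)\bigr), \]
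and round their coefficients to the nearest integers.
\item Return $m$, an isolating approximation of $\theta=\theta(D)$, and the model of $D$ with each $\beta$ replaced by $H_\beta(\theta)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of correctness]
The classes of the $D_j$ correspond to the embeddings of $F$ in $\C$. By Lemmas \ref{lem:model} and \ref{lem:generators}, the numbers $\beta(D_j)$ and $\theta(D_j)$ are the images of $\beta$ and $\theta$ under these embeddings. Step 3, which is shown below to succeed, ensures that $F=\Q(\theta)$ and that $m$ is the minimal polynomial of $\theta$. By \eqref{eqn:small}, $\theta$ and every $\beta$ are algebraic integers. Hence $m$ and $H_\beta$ lie in $\Z[Z]$, and rounding recovers them once the error is less than $1/2$. Finally, $H_\beta(\theta)=m'(\theta)\beta$. So Step 6 only multiplies the numerator and denominator of $R_D$ by a common nonzero factor, and likewise both sides of \eqref{eqn:curve}.
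\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Part (b) is Propositions \ref{prop:obstruction} and \ref{prop:field}, and part (c) is Proposition \ref{prop:height}. The bound on $n$ is in Lemma \ref{lem:degree}. It remains to carry out each step in time $\softO(nd^2)$. We use $n=\softO(d)$ throughout.

\emph{Step 1.} The translations by $1$ and $\zeta_c$ and the rotation $z\mapsto\zeta_cz$ act as fixed words in $\sigma$. A breadth-first search of the orbit of $1$ under the translations labels its points by elements of $\OO$ of size $O(d)$, and yields $O(d)$ generators of $\Lambda$. The group $\Gamma$ has an element with linear part $\epsilon$ exactly when $z\mapsto\epsilon z$ carries $1$ into this orbit, and the label then supplies such an element. This gives $r$ and $v$. The rest consists of greatest common divisors and linear algebra in rank $2$. The cost is $\softO(d^2)$.

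\emph{Step 2.} If $f=1$, the at most two classes are listed in the proof of Lemma \ref{lem:degree}. If $f>1$, then by \eqref{eqn:CM} we want the $\GG$-orbit. We have $N\OO\subseteq\Lambda$ and $2v\in\OO$, so it suffices to apply the $O(N^2)$ elements of $(\OO/2N\OO)^\times$, with and without complex conjugation. We remove equivalent data by sorting, using Hermite normal forms of the lattices and their unit multiples. The cost is $\softO(d^2)$.

\emph{Step 3.} Let $\beta,\beta'\in F$ be algebraic integers whose images $\beta_j,\beta'_j$ under the embeddings have absolute value $d^{O(1)}$. The Galois closure of $F$ has degree $O(n)$ by Lemma \ref{lem:degree}. Taking norms, we see that a nonzero difference $\beta'_i-\beta'_j$ has absolute value at least $d^{-O(n)}$. So with $O(n\log d)$ bits we can decide whether $\beta'_i=\beta'_j$ and, if not, compute $(\beta_j-\beta_i)/(\beta'_i-\beta'_j)$ to within $1/4$. For each such pair, discard an integer nearest to the result. Some integer $k'\in[0,n'^2]$ survives, and $\beta+k'\beta'$ separates any two embeddings that are separated by $\beta$ or $\beta'$.

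By Lemma \ref{lem:generators}, three applications of this procedure produce $\theta$. The approximations cost $\softO(nd^2)$ by Lemma \ref{lem:numerical}, and the pairs cost $\softO(n^3)$. The same separation bound shows that $O(n\log d)$ bits isolate $\theta$ in Step 6.

\emph{Steps 4 and 5.} Compute each product \eqref{eqn:Upm} along a balanced binary tree. Compute the pair $(H_\beta,m)$ in the same way, by adding the fractions $\beta(D_j)/(Z-\theta(D_j))$ with the rule
\[ (P_1,Q_1),\ (P_2,Q_2)\longmapsto(P_1Q_2+P_2Q_1,\ Q_1Q_2). \]
No division occurs. By \eqref{eqn:small}, the integer $\nu^{d'}$ and the exact polynomials at all nodes have $1$-norm at most $2^H$, for a computable $H=O((d+n)\log d)$ with $H\geq d$.

Keep $L$ bits after the binary point. Suppose that the inputs at a node have error at most $\varepsilon\leq1$ in the $1$-norm, and that the rounding error at the node is also at most $\varepsilon$. Then the output has error at most $2^{H+3}\varepsilon$. The errors at the leaves and the rounding errors are $O((d+n)2^{-L})$, and the combined depth of the trees is $O(\log d)$. Hence some computable $L=O(H\log d)=\softO(d)$ makes the final error less than $1/2$.

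By Kronecker substitution and fast integer multiplication, a tree with $e$ leaves costs $\softO(eL)$. Step 4 uses $n'$ applications of Lemma \ref{lem:numerical} and $2n'$ trees with $O(d)$ leaves. Step 5 uses $O(d)$ trees with $n'$ leaves. Each step therefore costs $\softO(nd^2)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Energy of the poles}

For points $p=(p_0:p_1)$ and $p'=(p'_0:p'_1)$ of $\PP^1(\C)$, put
\[ \delta(p,p')=\frac{|p_0p'_1-p_1p'_0|}{\max(|p_0|,|p_1|)\max(|p'_0|,|p'_1|)}\leq2. \]
The \defi{energy} $\EE(S)$ of a finite set $S\subset\PP^1(\C)$ is the average of $-\log\delta$ over the pairs of distinct points of $S$. We use the following energy principle, which is the case of the map $z\mapsto z^2$ in \cite{BR}: every probability measure $\mu$ on $\PP^1(\C)$ satisfies
\begin{equation}\label{eqn:energy}
\iint-\log\delta\;d\mu\,d\mu\geq0,
\end{equation}
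with equality only for the uniform measure on the unit circle. The second half of the next proof follows the potential-theoretic proof of Bilu's equidistribution theorem \cite{Bilu,BR}.

Consider any expression \eqref{eqn:model} for $\varphi$ with complex coefficients. Let $S\subset\PP^1(\C)$ be the set of values of $X$ at the poles of $\varphi$, so that the finite points of $S$ are the roots of $V$. Write $\Lambda=\omega(\Z+\Z\tau)$ with $\tau$ in the standard fundamental domain, and put $T=\im\tau$.

\begin{lemma}\label{lem:energy}
We have $N/6\leq\#S\leq N$. If $d$ exceeds an absolute constant, then $\EE(S)\gg T$.
\end{lemma}

\begin{proof}
Let $\wp$ belong to $\Z+\Z\tau$. Put $\Theta=\wp$ if $r\leq2$, and $\Theta=\wp',\wp^2,\wp^3$ if $r=3,4,6$, respectively. As a function on $\C/(\Z+\Z\tau)$, the coordinate $X$ is a M\"obius transform of a translate of $\Theta$. Hence
\[ S=g(\Theta(\Sigma)), \]
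where $g\in\mathrm{PGL}_2(\C)$ and $\Sigma$ is a coset of the subgroup $\omega^{-1}\OO/(\Z+\Z\tau)$, of order $N$. Since $\deg\Theta\leq6$, the first claim follows.

Suppose first that $T$ is large. Then $f>1$, so $\Theta=\wp$. Let $\Sigma_1$ and $\Sigma_2$ be the parts of $\Sigma$ with $\im z/T$ in $[\frac1{10},\frac2{10}]$ and in $[\frac3{10},\frac4{10}]$, respectively. The lattice $\omega^{-1}\OO$ is generated by vectors of length at most $1$. So the imaginary parts of the points of $\Sigma$ are equally distributed over an arithmetic progression in $\R/T\Z$ of step at most $1$. For $T\geq20$ it follows that $\#\Sigma_1,\#\Sigma_2\geq N/20$. The function $\wp$ is injective on $\Sigma_1\cup\Sigma_2$, and on this set \eqref{eqn:qexp} gives
\[ \frac{\wp(z)}{(2\pi i)^2}-\frac1{12}=\frac{u}{(1-u)^2}+O(|q/u|)=u\bigl(1+O(e^{-\pi T/5})\bigr). \]
Each value of $|u|$ on $\Sigma_2$ is at most $e^{-\pi T/5}$ times each value on $\Sigma_1$. Let $S_1,S_2\subseteq S$ be the images of $\Sigma_1,\Sigma_2$. By the invariance of the cross-ratio,
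\[ \frac{\delta(p_1,p_1')\,\delta(p_2,p_2')}{\delta(p_1,p_2)\,\delta(p_1',p_2')}\ll e^{-\pi T/5}\qquad\text{for all }p_1,p_1'\in S_1,\ p_2,p_2'\in S_2. \]
The denominator is at most $4$. So in one of the two sets $S_1,S_2$, every pair satisfies $\delta\ll e^{-\pi T/10}$. For $N\geq40$, that set accounts for at least $1/800$ of the pairs in $S$, and the other pairs have $-\log\delta\geq-\log2$. Thus $\EE(S)\geq\pi T/8000-O(1)$. This proves the lemma for $T\geq T_0$, where $T_0$ is an absolute constant.

For $T\leq T_0$ it suffices to bound $\EE(S)$ below by a positive constant when $d$ is large. If this fails, there is a sequence of examples with $d\to\infty$ and $\limsup\EE(S)\leq0$. Pass to a subsequence on which $c$ and $r$ are constant, $\tau$ converges, and the uniform probability measures on $\Theta(\Sigma)$ and on $S$ converge weakly, to $\mu'$ and $\mu$ say.

Since $|\omega|^2\asymp N/T\to\infty$, the sets $\Sigma$ equidistribute in the torus. The uniform measure on $\Theta(\Sigma)$ is at most $6$ times the image of the uniform measure on $\Sigma$. So $\mu'$ is at most $6$ times the image of Haar measure under a nonconstant elliptic function, and is absolutely continuous with respect to area. On a further subsequence, either $g$ converges in $\mathrm{PGL}_2(\C)$, or $g$ converges to a constant locally uniformly away from one point. Accordingly, $\mu$ is either absolutely continuous or a point mass.

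On the other hand, for each $Q>0$ the kernel $\min(Q,-\log\delta)$ is continuous, and its average over $S\times S$ is at most $(1-1/\#S)\EE(S)+Q/\#S$. Letting $d\to\infty$ and then $Q\to\infty$ gives $\iint-\log\delta\,d\mu\,d\mu\leq0$. By \eqref{eqn:energy}, $\mu$ is the uniform measure on the unit circle, a contradiction.
\end{proof}

\subsection{Height and size}

\begin{proof}[Proof of Theorem \textup{\ref{thm:lower}}]
Take any model of $\varphi$, with denominator $V$, and let $S$ be as above. We have $\deg V\leq d$. By Gauss's lemma and Landau's inequality,
\[ h(V)\geq\sum_{p\in S}h(p)-\tfrac12\log(d+1). \]
Let $F'$ be a number field containing $S$, the coefficients of the model, and $j=j(\Lambda)$. For distinct $p,p'\in S$, the product formula expresses $h(p)+h(p')$ as the weighted sum of the analogues of $-\log\delta(p,p')$ at all places of $F'$. The terms at finite places are nonnegative. Averaging over pairs, we get
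\[ \frac2{\#S}\sum_{p\in S}h(p)\geq\frac1{[F':\Q]}\sum_{\gamma\colon F'\to\C}\EE(\gamma S). \]

Each $\gamma S$ comes from a model of a conjugate of $\varphi$, whose lattice has invariant $\gamma j$ by Lemma \ref{lem:galois}. On the standard fundamental domain, $\im\tau\gg1+\log\max(1,|j(\tau)|)$. Since $j$ is an algebraic integer, Lemma \ref{lem:energy} shows that the right side is $\gg1+h(j)$.

There are absolute constants $c_2,c_3>0$ such that a singular modulus of discriminant $-D_0$ has height at least $c_2\log D_0-c_3$. This follows from work of Colmez and of Nakkajima--Taguchi; see \cite[\S 2]{Habegger}. Here $D_0\geq3f^2$, so $1+h(j)\gg\log 2f\asymp\log 2n$. As $\#S\geq d/36$, we conclude that for large $d$
\begin{equation}\label{eqn:hV}
h(V)\gg d\log 2n.
\end{equation}
The height of the model is at least $h(V)$, so the first assertion follows.

Now take an encoding over a field $\Q(\theta)$ of degree $n'$, so that $n'\geq n$. Suppose that its integers have at most $H\geq1$ bits. Landau's inequality gives $n'h(\theta)\leq H\log2+\frac12\log(n'+1)$. Therefore
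\[ h(V)\leq H\log2+\log n'+(n'-1)h(\theta)\ll H+\log n'. \]
By \eqref{eqn:hV}, either $H\gg d\log 2n$ or $\log n'\gg d\log 2n$. In both cases $n'H\gg nd\log 2n$ for large $d$. The polynomial $V$ has at least $\#S\geq d/36$ coefficients, each given by $n'$ integers. So the dense size is $\gg nd^2\log 2n$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Descent and its failure}

\begin{example}
Let $\sigma=((1\,4),(1\,2\,6)(3\,4\,5),(1\,6\,2\,4\,3\,5))$. For this triple the algorithm of \cite{RV} returns a model over $\Q(\zeta_6)$, although one exists over $\Q$ \cite[\S 4.2]{RV}. Here $c=6$ and $r=N=f=2$, and $\Gamma$ is special with $k=1$ and $\ell=1$. Up to a unit, $\frac12\Lambda/\OO$ is generated by the point $(-1,0)$. Then \eqref{eqn:velu} gives $A=-15/16$, $B=11/32$, and $x(w)=1/2$. By \eqref{eqn:s2},
\[ x_\OO(z)=x(z)+x(z+w)-x(w)=s(z)^2-1. \]
So $\alpha=(s^2-1)^3+1=s^6-3s^4+3s^2$. As $\xi=A^2s$, the model of $D$ is defined over $\Q$. The substitution $s=\sqrt3X$ recovers the equation $9(3X^6-3X^4+X^2)$ quoted in \cite{RV}.
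\end{example}

\begin{example}
An exceptional triple has degree $cN/2\geq16$, and this value is attained. Let $c=4$, and let $\Gamma$ be generated by $z\mapsto1-z$ and
\[ \Lambda=\{u_1+u_2i:u_1+3u_2\equiv0\pmod 8\}. \]
The cycle types are $(2^61^4,4^4,4^4)$, and we have $I=(1+i)$ and $f=4$. As $\Gamma$ is ambiguous, a conjugate of $\varphi$ is determined by the $j$-invariant of its lattice. This is a singular modulus of discriminant $-64$, so $M=\Q(\sqrt2)$. By the proof of Proposition \ref{prop:obstruction}, this genus zero map of degree $16$ cannot be defined over $\R$. Algorithm \ref{alg:main} defines it over $\Q(\zeta_8)$.
\end{example}

\subsection{Range of running times}

\begin{example}\label{exm:extremes}
If $r\geq3$, then $f=1$ and $M\subseteq K$. The running time is $\softO(d^2)$, and for large $d$ the least height of a model is $\asymp d$. At the other extreme, take $r\leq2$ and $\Lambda=\Z+p\OO$ for a large prime $p$. Then $n\asymp p\asymp d$ by Lemma \ref{lem:degree}. The least height is $\asymp d\log d$, every encoding has dense size $\gg d^3\log d$, and the running time is $\softO(d^3)$.
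\end{example}

\end{document}
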